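\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\lt}{\mathsf{left}}
\newcommand{\rt}{\mathsf{right}}
\newcommand{\gad}{\textbf{GADGETS}$[\ell]$}

\title{Tight pass--space tradeoffs for palindromes and squares in streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory is needed to find the longest palindrome in a text of length $n$, or to decide whether the text contains a square, when the text can be scanned $p$ times. With one pass both problems need linear space. For palindromes, two passes and $\bigo(\sqrt n)$ words are known to suffice, but no polynomial lower bound was known for more than one pass.

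We prove that both problems require $\Omega(\sqrt n/p)$ bits. This holds for randomized algorithms, over two and three letters respectively, even if every pass may go in either direction. For approximating the longest palindrome, the bound becomes $\Omega(\sqrt{n/E}/p)$ with additive error $E$ and $\Omega(\min\{1/\varepsilon,\sqrt n\}/p)$ with multiplicative error $1+\varepsilon$. We then match all these bounds up to polylogarithmic factors, for every $p\ge2$, using forward passes only. For a constant alphabet and any constant $p\ge3$, the space complexity of the longest palindrome is exactly $\Theta(\sqrt n)$ bits.
\end{abstract}

\section{Introduction}
Palindromes and squares are the two classical regularities in texts. A palindrome is a word equal to its reversal, and a square is a word $uu$ with $u$ nonempty. Both are well understood when we have random access to the text~\cite{ABG,ML,Manacher}. In the streaming model the text can only be scanned, and one scan is not enough: finding the longest palindrome~\cite{GU,GMSU} and detecting a square~\cite{MS22} then require linear memory.

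There are two ways around this. One is to approximate, and for palindromes Gawrychowski and Uzna\'nski~\cite{GU} determined the resulting tradeoff up to a logarithmic factor. The other is to scan the text again. Berenbrink et al.~\cite{BEMS} showed that a second pass lowers the space for the exact longest palindrome to $\bigo(\sqrt n)$ words. Does the exponent keep falling with further passes, as it does for selection~\cite{MP}? Does a backward pass give polylogarithmic space, as it does for checking parentheses~\cite{MMN}? We show that the answer to both questions is no, and we determine the joint tradeoff between passes, space and error.

\paragraph{Related work.}
Streaming algorithms on strings go back to the pattern matching algorithm of Porat and Porat~\cite{PP}, see also~\cite{BG}. Grigorescu et al.~\cite{GSZ} considered palindromes with mismatches, and Bathie et al.~\cite{BKS} considered the distance of a text to palindromes and to squares. Merkurev and Shur~\cite{MS19,MS22} approximated runs and the maximum exponent in one pass.

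The closest lower bounds concern well-parenthesized expressions. Magniez, Mathieu and Nayak~\cite{MMN} proved a bound of roughly $\sqrt n$ for one pass by combining many copies of Augmented Index. Jain and Nayak~\cite{JN} and Chakrabarti et al.~\cite{CCKM} extended it to $\Omega(\sqrt n/p)$ for $p$ passes in the same direction. That restriction is necessary, since two opposite passes and $\bigo(\log^2n)$ bits suffice for parentheses~\cite{MMN}.

\paragraph{Model.}
The input is a text $T[1..n]$ over an alphabet of polynomial size, and $n$ is known in advance. An algorithm makes $p$ passes and answers after the last one. Let $L$ be the length of the longest palindrome in $T$. An answer $\tilde L\le L$ has additive error $E\in\{1,\ldots,n\}$ if $\tilde L>L-E$, so $E=1$ is the exact problem. It has multiplicative error $1+\varepsilon$ if $\tilde L\ge L/(1+\varepsilon)$. We write $N=n/E$.

Our algorithms use forward passes only. They are correct with probability $1-n^{-c}$ for any chosen constant $c$, and their space is counted in words of $\bigo(\log n)$ bits. Our lower bounds are in bits and allow much more. The algorithm may err with probability $1/3$ and may choose the direction of each pass adaptively. It may be non-uniform, and it is not charged for its random bits, its position in the text or the number of the pass.

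\paragraph{Previous work.}
With one pass, additive error $E$ takes $\bigo(N)$ words and $\Omega(N)$ bits. Multiplicative error $1+\varepsilon\le2$ takes $\bigo(\varepsilon^{-1}\log n)$ words and, unless $\varepsilon$ is close to $1/n$, $\Omega(\varepsilon^{-1}\log n)$ bits~\cite{GU,GMSU}. With two passes, the exact answer can be found in $\bigo(\sqrt n\log n)$ bits~\cite{BEMS}. We know of no better algorithm with more passes, and of no polynomial lower bound for $p\ge2$ for either palindromes or squares.

\paragraph{Our results.}
Table~\ref{table} gives a summary. The main results are the following lower bounds for $p$ passes in arbitrary directions:
\begin{itemize}
\item $\Omega(\sqrt{n/E}/p)$ bits for the longest palindrome in a binary text with additive error $E$, and $\Omega(\min\{1/\varepsilon,\sqrt n\}/p)$ bits with multiplicative error $1+\varepsilon$ (Theorem~\ref{th:lbpal});
\item $\Omega(\sqrt n/p)$ bits for deciding whether a ternary text is square-free (Theorem~\ref{th:lbsq}), and hence also for computing its longest square, its runs or its maximum exponent.
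\end{itemize}
In particular, the exponent $1/2$ of Berenbrink et al.\ is optimal for any constant number of passes, and polylogarithmic space requires $n^{1/2-o(1)}$ passes.

We also give a generic algorithm that matches these bounds for palindromes and square-freeness, for all $p\ge2$ (Theorems~\ref{th:add}, \ref{th:mult} and~\ref{th:sq}). For additive error the gap is a factor of $\bigo(\log n)$ when $p\le N^{0.49}$, and in all other cases it is polylogarithmic. For the exact longest palindrome over a constant alphabet and constant $p\ge3$ there is no gap (Theorem~\ref{th:three}). All our algorithms run in polynomial time, which we do not try to optimize.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Problem, $p\ge2$ passes & Lower bound (bits) & Upper bound\\
\midrule
Palindrome, exact, constant alphabet & $\Omega(\sqrt n/p)$ & $\bigo(\sqrt n)$ bits, $p=3$\\
Palindrome, additive error $E$ & $\Omega(\sqrt N/p)$ & $\bigo(\sqrt N/p)$ words, $p\le N^{0.49}$\\
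 & & $\bigo((\sqrt N/p+1)\log n)$ words, any $p$\\
Palindrome, error $1+\varepsilon$, $\varepsilon\ge n^{-1/2}$ & $\Omega(1/(\varepsilon p))$ & $\bigo(1/(\varepsilon p)+\log n)$ words\\
Square-freeness & $\Omega(\sqrt n/p)$ & $\bigo((\sqrt n/p+1)\log^3n)$ words\\
\bottomrule
\end{tabular}
\caption{Our results, with $N=n/E$. The lower bounds allow passes in both directions and assume that $E/n$ and $\varepsilon$ are below a small constant. For $\varepsilon<n^{-1/2}$ the bounds of the exact problem apply.}
\label{table}
\end{table}

\paragraph{Overview of the methods.}
The algorithms search for the position where the palindrome or square begins. Section~\ref{sec:generic} cuts the text into windows and runs a multiway search in many windows at once. This works if only a constant number of candidates in each window survive each round. We prove that for palindromes in Section~\ref{sec:pal} and for squares in Section~\ref{sec:sq}.

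The hard texts of Section~\ref{sec:lb} encode $\Theta(\sqrt n)$ gadgets. A gadget has a word $x$ on the left, a word $y$ on the right and an index $k$ in the middle. The two words agree on their first $k-1$ letters, and we ask whether $x[k]=y[k]$ in some gadget. A forward pass meets $x$ before $k$, so it learns $y[k]$ but almost nothing about $x[k]$. A backward pass has the opposite problem, and the memory is too small to carry the indices between passes. What remains resembles set disjointness between the forward and the backward passes.

To make this rigorous we guess the memory states at the ends of the passes. This turns the algorithm into one forward and one backward automaton. The difficulty is that their states at a gadget, together with the guess, can reveal much about that gadget even if neither state does so alone. For example, the three might be checksums of a prefix, a suffix and the whole text. Lemma~\ref{lem:leak} shows that they still reveal little about the two letters that matter.

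\paragraph{Comparison with previous work.}
Locating candidates in one pass and examining them in the next is the idea of~\cite{BEMS}. Working with starting positions rather than centers follows~\cite{GMSU}, and the use of periodicity goes back to~\cite{ABG}. Our gadget is a two-sided variant of the one in~\cite{MMN}. Conditioning on the states at the ends of passes is a standard device, see for example~\cite{BGLWWZ}, and the last step of our proof is the Hellinger distance argument of Bar-Yossef et al.~\cite{BJKS}.

The main new ingredient is Lemma~\ref{lem:leak}. The proofs in~\cite{JN,CCKM} give the pieces of the input to players who keep their memory between passes. With both directions allowed, such players solve our instances with $\bigo(\log n)$-bit messages: a forward sweep brings $k$ to the holder of $y$, and a backward sweep brings $k$ and $y[k]$ to the holder of $x$. So our proof has to use the fact that a streaming algorithm forgets.

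\section{Preliminaries}
We write $u[i..j]$ for a fragment of a word $u$ and $u^R$ for its reversal. A positive integer $d$ is a period of $u$ if $u[i]=u[i+d]$ whenever both letters exist. By the periodicity lemma~\cite{FW}, if $d$ and $d'$ are periods of $u$ and $d+d'\le|u|$, then so is $\gcd(d,d')$. The half-length of a square $uu$ is $|u|$. We denote by $\up{j}{\Delta}$ the smallest multiple of $\Delta$ that is at least $j$. Logarithms are binary. We need the following standard fact, see~\cite{ABG}.

\begin{lemma}\label{lem:two}
If $T[j..e]$ and $T[j'..e']$ are palindromes with $j<j'$ and $e<e'$, then $d=(j'+e')-(j+e)$ is a period of $T[j..e']$.
\end{lemma}
\begin{proof}
Let $j\le i$ and $i+d\le e'$. The position $i'=j+e-i=j'+e'-(i+d)$ lies in $[j',e]$, hence in both palindromes. Therefore $T[i]=T[i']=T[i+d]$.
\end{proof}

\paragraph{Karp--Rabin fingerprints.}
The fingerprint~\cite{KR} of a word $u$ consists of $|u|$, the values at $\xi$ of the polynomials with coefficient sequences $u$ and $u^R$, and $\xi^{\pm|u|}$. Here $\xi$ is a random nonzero element of a prime field of size $n^{\bigo(1)}$, so a fingerprint takes $\bigo(1)$ words. If the field is large enough, then with probability $1-n^{-c}$ no two different fragments of $T$ or $T^R$ have the same fingerprint. We assume this from now on.

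\paragraph{Landmarks.}
Let $\Phi(i)$ be the fingerprint of $T[1..i]$. It is easily maintained for the current position. As in~\cite{GU}, a landmark is an earlier position whose $\Phi$ is kept. From $\Phi(j-1)$ and $\Phi(h)$ we get the fingerprints of $T[j..h]$ and of its reversal. Thus we can compare fragments delimited by landmarks, and test them for being palindromes.

\paragraph{Information.}
We write $H$ for entropy and $I$ for mutual information. The Hellinger distance is the metric defined by $d_H^2(P,Q)=1-\sum_\pi\sqrt{P(\pi)Q(\pi)}$. We use three standard facts; see~\cite{BJKS} for the first two.
\begin{enumerate}
\item[(I1)] For every event $A$ we have $(P(A)-Q(A))^2\le2d_H^2(P,Q)$.
\item[(I2)] If $a$ is a uniform bit and $\Pi$ has distribution $P_a$ given $a$, then $I(a;\Pi)\ge d_H^2(P_0,P_1)$.
\item[(I3)] For a distribution $q$ on $\{0,1\}$ we have $(q(0)-q(1))^2\le2\ln2\cdot(1-H(q))$. This is Pinsker's inequality.
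\end{enumerate}

\section{Generic algorithm}\label{sec:generic}
We want to reach an unknown position $j^*$ up to resolution $g$. A single position can be examined cheaply during a pass, but only if we decide to do so before reading it. The following definition lists what we need from a particular problem.

\begin{definition}
A \emph{search scheme} consists of powers of two $g\le w\le n$ with $g<n$, and two procedures. Its \emph{windows} are the intervals $(vw,(v+1)w]$ for $0\le v<\lceil n/w\rceil$.
\begin{description}
\item[Probe.] The probe at $j$ starts just before $T[j]$ is read, stops within $\bigo(w)$ letters, uses $\kappa$ words and returns a result of $\bigo(1)$ words. Positions outside $[1,n]$ have a fixed dummy result.
\item[Selection rule.] Its input is a power of two $\Delta\in[g,w]$, a set $J$ of multiples of $\Delta$ in one window, and the results at $j$ and $j-\Delta$ for all $j\in J$. Using $\bigo(|J|)$ words, it keeps at most $16$ elements of $J$.
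\end{description}
A position $j^*$ is a \emph{target} if the rule keeps $\up{j^*}{\Delta}$ whenever $\up{j^*}{\Delta}\in J$.
\end{definition}

If the windows are short, we try all positions and spread the work over the passes. If they are long, there are few of them, and we search in each.

\begin{theorem}\label{th:generic}
Let $M=n/g$ and let $\tau\ge2$ be a power of two. Using $\lceil\sqrt M/\tau\rceil\cdot\lceil\log_\tau M\rceil$ forward passes and $\bigo(\kappa\tau)$ words, we can run a collection of probes that includes the probe at $\up{j^*}{g}$ for every target $j^*$.
\end{theorem}
\begin{proof}
Suppose first that $w/g\le\sqrt M$. We make $q=\lceil w/(g\tau)\rceil$ passes, and in the $i$-th we probe all positions $vg$ with $v\equiv i\pmod q$. These are at least $w/\tau$ apart, so $\bigo(\tau)$ probes run at any time.

Otherwise there are at most $\lceil\sqrt M\rceil$ windows. We process them in $\lceil\sqrt M/\tau\rceil$ batches of at most $\tau$ windows. For each window of the current batch we store at most $16$ \emph{candidates}, which are multiples of the current resolution $\Delta$. The invariant is that $\up{j^*}{\Delta}$ is a candidate for every target $j^*$ in the window. Initially $\Delta=w$, and the only candidate is the right end of the window.

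A \emph{refinement pass} replaces $\Delta$ by $\Delta'=\max\{\Delta/\tau,g\}$. For each window, let $J$ consist of the multiples of $\Delta'$ in the intervals $(j-\Delta,j]$, where $j$ ranges over its candidates. We probe $J$ and $J-\Delta'$, and the selection rule gives the new candidates. The invariant is preserved because $\up{j^*}{\Delta'}\in(\up{j^*}{\Delta}-\Delta,\up{j^*}{\Delta}]$. After $\lceil\log_\tau(w/g)\rceil\ge1$ passes the resolution is $g$, and $\up{j^*}{g}$ has been probed.

Each window has $\bigo(\tau)$ probes, all of which run within $\bigo(w)$ letters of it. So at any time $\bigo(1)$ windows use $\bigo(\kappa\tau)$ words each, and the other windows of the batch use $\bigo(1)$ words each.
\end{proof}

\begin{corollary}\label{cor:tau}
The number of passes in Theorem~\ref{th:generic} is
\begin{enumerate}
\item[(a)] at most $2$ for some $\tau=\bigo(\sqrt M)$;
\item[(b)] at most $p-1$ for some $\tau=\bigo(\sqrt M/p)$, if $202\le p\le M^{0.49}$;
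\item[(c)] at most $p-1$ for some $\tau=\bigo(1+\sqrt M\log M/p)$, if $p\ge4\lceil\log M\rceil$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a) take $\tau\ge\sqrt M$. For (b) take $\tau\ge200\sqrt M/p\ge M^{0.01}$, which gives at most $100(p/200+1)$ passes. For (c) take $\tau\ge4\sqrt M\lceil\log M\rceil/p$, which gives at most $p/4+\lceil\log M\rceil$ passes.
\end{proof}

\section{Algorithms for palindromes}\label{sec:pal}
Let $\lambda(j)$ be the length of the longest palindrome starting at $j$, with $\lambda(j)=0$ outside the text. Fix $j^*$ with $\lambda(j^*)=L$. Removing the same number of letters from both ends of a palindrome gives
\begin{equation}\label{eq:trim}
\lambda(\up{j^*}{\Delta})\ge L-2(\Delta-1).
\end{equation}
The probe at $j$ keeps the landmark $j-1$ and tests $T[j..h]$ for each new $h$. It uses $\bigo(1)$ words and knows $\lambda(j)$ after $L$ letters. We first need a rough estimate of $L$, which we obtain from a hierarchy of landmarks as in~\cite{BEMS,GU}.

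\begin{lemma}\label{lem:scale}
For a power of two $g\le n$, one pass and $\bigo(1+\log(n/g))$ words suffice to find $\Lambda$ with $L\le\Lambda\le\max\{2L,4g\}$.
\end{lemma}
\begin{proof}
For each power of two $\Delta\in[g,n]$, probe every multiple of $\Delta$ for $8\Delta$ letters. Let $L'$ be the largest length found. If $L\ge4g$, then $4\Delta\le L<8\Delta$ for one of these $\Delta$, and \eqref{eq:trim} gives $L'\ge L/2$. Return $\Lambda=\max\{2L',4g\}$.
\end{proof}

Let $w$ be the largest power of two not exceeding $\max\{g,\Lambda/16\}$. Then $L<32w$, so a probe can stop after $\bigo(w)$ letters. Moreover $w=g$ or $L\ge8w$. The next lemma shows that a window cannot contain many almost optimal starting positions, because they would produce an even longer palindrome.

\begin{lemma}\label{lem:sparse}
For every power of two $\Delta\in[g,w]$, a window contains at most $16$ multiples $j$ of $\Delta$ with $\lambda(j)>L-4\Delta$.
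\end{lemma}
\begin{proof}
Suppose that there are $17$, and put $\delta=4\Delta$. Then $w>16\Delta$, so $\delta<w/4$ and $L\ge8w$. Choose three of them, $j_1<j_2<j_3$, with gaps at least $2\delta$. Let $P_i=T[j_i..e_i]$ be the palindrome of length $\lambda(j_i)$. These lengths differ by less than $\delta$, so $e_{i+1}-e_i>\delta$.

By Lemma~\ref{lem:two}, $d_i=(j_{i+1}+e_{i+1})-(j_i+e_i)$ is a period of $T[j_i..e_{i+1}]$ for $i=1,2$. We have $d_1+d_2<2w+\delta<|P_2|$, so $d=\gcd(d_1,d_2)$ is a period of $P_2$. Let $\hat P$ be the two-way infinite extension of $P_2$ with period $d$. Both $T[j_i..e_{i+1}]$ and $\hat P$ have period $d_i$, and they agree on $P_2$, which is longer than $d_i$. Hence all of $T[j_1..e_3]$ agrees with $\hat P$.

The reflection of $\hat P$ about the center of $P_2$ also has period $d$ and agrees with $\hat P$ on $P_2$, so it equals $\hat P$. Thus $P_2$ extends by $\min\{j_2-j_1,e_3-e_2\}>\delta$ letters on each side to a palindrome longer than $L$, a contradiction.
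\end{proof}

The selection rule computes $\mu=\max_{j\in J}\lambda(j)$ and keeps all $j\in J$ with $\lambda(j)>\mu-2\Delta$. If there are more than $16$, it keeps none. Suppose that $\up{j^*}{\Delta}\in J$. By \eqref{eq:trim} this position passes the test, and $\mu>L-2\Delta$. So every position that passes has $\lambda(j)>L-4\Delta$, and by Lemma~\ref{lem:sparse} at most $16$ do. Therefore $j^*$ is a target.

\begin{theorem}\label{th:add}
For every $p\ge2$, the longest palindrome can be approximated with additive error $E$ in $p$ forward passes using $\bigo((\sqrt N/p+1)\log n)$ words. If $p\le N^{0.49}$, then $\bigo(\sqrt N/p)$ words suffice.
\end{theorem}
\begin{proof}
Let $g$ be the largest power of two not exceeding $(E+1)/2$, so $N\le M=n/g\le4N$. We return the largest result of any probe. By \eqref{eq:trim}, it is enough to probe $\up{j^*}{g}$. If part (b) or (c) of Corollary~\ref{cor:tau} applies, we spend one pass on Lemma~\ref{lem:scale} and the others on Theorem~\ref{th:generic}. This gives the second and the first bound, respectively.

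For smaller $p$ it suffices to give a two-pass algorithm with $\bigo(\sqrt M)$ words. Let $\tau\ge2$ be the smallest power of two that is at least $\sqrt M$. In the first pass we compute $w$, and also probe all $\bigo(\tau)$ multiples of $g\tau$ without ever stopping these probes. If $w\le g\tau$, the second pass probes all multiples of $g$, with $\bigo(\tau)$ probes running at a time. Otherwise there are $\bigo(\tau)$ windows. We apply the selection rule at resolution $g\tau$ in each of them, and one refinement pass reaches resolution $g$.
\end{proof}

\begin{theorem}\label{th:mult}
For $p\ge2$ and $\varepsilon\in(0,1]$, the longest palindrome can be approximated with multiplicative error $1+\varepsilon$ in $p$ forward passes using $\bigo(1/(\varepsilon p)+\log n)$ words.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:scale} to find $\Lambda$ with $L\le\Lambda\le\max\{2L,4\}$. Let $g$ be the largest power of two not exceeding $\max\{1,\varepsilon\Lambda/8\}$. Then $2(g-1)\le\varepsilon L/2$, so by \eqref{eq:trim} it is enough to probe all multiples of $g$ for $\Lambda$ letters each. We distribute these probes cyclically over the other $p-1$ passes. As $\Lambda/g=\bigo(1/\varepsilon)$, only $\bigo(1/(\varepsilon p)+1)$ of them run at a time.
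\end{proof}

Over a constant alphabet, a third pass removes the logarithmic factor.

\begin{theorem}\label{th:three}
Over a constant alphabet, the longest palindrome can be found exactly in three forward passes using $\bigo(\sqrt n)$ bits.
\end{theorem}
\begin{proof}
Let $g=1$, and take powers of two $\Delta_0=\Theta(n^{3/4})$ and $\Delta_1=\Theta(\sqrt n)$. The first pass computes $w$ and probes all multiples of $\Delta_0$. We then find candidates at resolution $\Delta_1$ as follows.
\begin{itemize}
\item If $w\le\Delta_1$, every multiple of $\Delta_1$ is a candidate.
\item If $\Delta_1<w\le\Delta_0$, the second pass probes all multiples of $\Delta_1$ and applies the selection rule in each window.
\item If $w>\Delta_0$, we apply the rule at resolution $\Delta_0$, and the second pass refines to $\Delta_1$.
\end{itemize}
The probes take $\bigo(n^{1/4})$ words. In the last two cases we store each candidate by its offset in its window, in units of $\Delta_1$. This takes $\bigo(\frac nw(1+\log\frac w{\Delta_1}))=\bigo(\sqrt n)$ bits.

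In the third pass, for each candidate $j$ we store $\Phi(j-\Delta_1)$ and the letters $T[j-\Delta_1+1..j]$, and discard them $32w$ letters later. From these we can recompute all landmarks needed to probe every position in $(j-\Delta_1,j]$. One such block contains $j^*$, and $\bigo(1)$ blocks are stored at a time.
\end{proof}

\section{Algorithm for squares}\label{sec:sq}
Suppose that $T$ contains a square. Let $q^*$ be the smallest half-length of a square, and $j^*$ the leftmost start of a square with this half-length. A buffer of $\bigo(1)$ letters handles $q^*<32$. For every power of two $Q\in[32,n]$ we run a search scheme with $g=1$ and $w=Q/8$, all during the same passes. A scheme reports only squares that it has verified, so it is enough to analyze the one with $Q\le q^*<2Q$. For this $Q$,
\begin{equation}\label{eq:apart}
\text{two occurrences of a word of length $k\le Q/2$ start more than $k$ positions apart,}
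\end{equation}
since otherwise they would form a square of half-length at most $k$.

Let $\Sh(j)$ be the set of shifts $q\in[Q,2Q)$ such that $T[j..j+Q/2-1]$ occurs again at $j+q$. It is empty for $j$ outside the text, and has at most two elements by \eqref{eq:apart}. The probe at $j$ returns $\Sh(j)$, and for each $q\in\Sh(j)$ checks whether $T[j..j+2q-1]$ is a square. We implement it with the doubling technique of~\cite{PP,BG}.

\begin{lemma}\label{lem:probe}
The probe can be implemented with $\bigo(\log n)$ words, and stops within $4Q$ letters.
\end{lemma}
\begin{proof}
We store $\Phi(j-1)$ and the fingerprints of $T[j..j+k-1]$ for $k=1,2,4,\ldots,Q/2$. Each position $i\in[j+Q,j+2Q)$ is stored with $\Phi(i-1)$ when we reach it. When $T[i+k-1]$ arrives, we compare $T[i..i+k-1]$ with $T[j..j+k-1]$ and drop $i$ if they differ. The positions that passed the test for $k$ and await the test for $2k$ lie in an interval of length $k$, so by \eqref{eq:apart} there is at most one. The positions $j+q$ that pass all tests give $\Sh(j)$. We keep them until $T[j+2q-1]$ arrives and then compare the two halves. For other values of $Q$ these bounds may fail, in which case the probe gives up and returns $\emptyset$.
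\end{proof}

The selection rule keeps all $j\in J$ with $\Sh(j)\not\subseteq\Sh(j-\Delta)$, that is, the positions where some shift newly appears. If there are more than three, it keeps none.

\begin{lemma}\label{lem:sqtarget}
If $Q\le q^*<2Q$, then $j^*$ is a target.
\end{lemma}
\begin{proof}
Let $j=\up{j^*}{\Delta}$. Since $j-j^*<Q/8$, the fragment $T[j..j+Q/2-1]$ lies in the first half of the square, so $q^*\in\Sh(j)$. If $j-\Delta<1$, then $\Sh(j-\Delta)=\emptyset$. Otherwise the fragment of length $Q/2$ starting at $j-\Delta$ covers $j^*-1$. By the choice of $j^*$ we have $T[j^*-1]\ne T[j^*-1+q^*]$. In both cases $q^*\notin\Sh(j-\Delta)$, so $j$ passes the test.

It remains to show that at most three positions in a window pass. Let $e$ be the right end of the window. All fragments of length $Q/2$ that start in the window cover $[e,e+3Q/8]$. Hence each shift found in the window gives another occurrence of $T[e..e+3Q/8]$, and by \eqref{eq:apart} there are at most three such shifts. Now let $q\in\Sh(j_1)\cap\Sh(j_2)$ for multiples $j_1<j_2$ of $\Delta$ in the window. The fragments at $j_1$ and $j_2$ together cover the one at $j_2-\Delta$, so $q\in\Sh(j_2-\Delta)$. Thus each shift makes at most one position pass.
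\end{proof}

\begin{theorem}\label{th:sq}
For every $p\ge2$, square-freeness can be decided in $p$ forward passes using $\bigo((\sqrt n/p+1)\log^3n)$ words.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:generic} to the $\bigo(\log n)$ schemes, with $\kappa=\bigo(\log n)$ and $M=n$. Choose $\tau$ by Corollary~\ref{cor:tau}(c) if it applies, and by part (a) otherwise. If $q^*\ge32$, then by Lemma~\ref{lem:sqtarget} the probe at $j^*$ is run for the right $Q$, and it finds the square.
\end{proof}

\section{Lower bounds}\label{sec:lb}
We first prove a lower bound for an auxiliary problem, and then encode this problem with palindromes and with squares.

\paragraph{Gadgets.}
A \emph{gadget} is a sequence of three \emph{blocks} $x,z,y$. The outer blocks are words $x,y\in\mathbb Z_3^\ell$. The middle block is $z=(k,u,c)$, where $1\le k\le\ell$, $u\in\mathbb Z_3^{k-1}$ and $c\in\mathbb Z_3$. We require that both $x$ and $y$ begin with $u$, and that
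\[
x[k]=c+(1-\alpha),\qquad y[k]=c+2(1-\beta)
\]
for some bits $\alpha,\beta$. The gadget is \emph{positive} if $\alpha=\beta=1$. In that case $x[k]=y[k]=c$, and otherwise $x[k]\ne y[k]$. The problem \gad\ is to decide whether a sequence of $\ell$ gadgets contains a positive one.

\paragraph{Split programs.}
An \emph{automaton} reads the $3\ell$ blocks one at a time and then accepts or rejects. It is deterministic, and its transition function may depend on the number of the block.

\begin{definition}
A \emph{split program} of size $m$ is a family of at most $2^m$ pairs $(F_\sigma,B_\sigma)$ of automata, each with at most $2^m$ states. The automaton $F_\sigma$ reads from left to right, and $B_\sigma$ from right to left. For every input there is exactly one $\sigma$, denoted $S$, for which both accept. The answer is a function of $S$. A randomized split program is a distribution over split programs.
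\end{definition}

\begin{lemma}\label{lem:split}
Suppose that inputs of \gad\ are encoded as texts of length $n$ as follows. Each block is replaced by a word that depends only on the block and its number, and the result is padded with a prefix of a fixed infinite word. Suppose also that the positions at which encoded blocks can end form a set of size $\ell^{\bigo(1)}$. If an algorithm with $p$ passes and $s$ bits solves \gad\ on the encoded input, then so does a randomized split program of size $ps+\bigo(\log\ell)$, with the same error probability.
\end{lemma}
\begin{proof}
Fix the random bits. Let $\sigma$ list the total length of the encoded blocks and the memory states at the ends of the $p$ passes. It determines the padding, the answer, and the initial state and direction of every pass.

The automaton $F_\sigma$ simulates all forward passes at once from these initial states. It stores their memory states and the current position. At the end it runs them through the padding, and accepts if the length and the final states agree with $\sigma$. The automaton $B_\sigma$ does the same for the backward passes, starting with the padding, and rejects if its position leaves the allowed set. By induction on the passes, both accept if and only if $\sigma$ describes the true computation.
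\end{proof}

\paragraph{The distribution.}
We draw a random gadget $X,Z,Y$, with $Z=(K,U,C)$, together with an auxiliary variable $D$. Choose $K\in\{1,\ldots,\ell\}$, $U\in\mathbb Z_3^{K-1}$, $C\in\mathbb Z_3$ and $D\in\{\lt,\rt\}$ uniformly. If $D=\lt$, then $\alpha$ is a uniform bit and $\beta=0$. If $D=\rt$, then $\alpha=0$ and $\beta$ is a uniform bit. The letters of $X$ and $Y$ after position $K$ are uniform and independent. The gadget is never positive, and it has two further properties.
\begin{enumerate}
\item[(G1)] Given $(Z,D)$, the words $X$ and $Y$ are independent.
\item[(G2)] The word $X$ is uniform, and $X$, $K$ and the pair $(\alpha,D)$ are mutually independent.
\end{enumerate}
Property (G2) holds because $C$ is uniform and therefore masks $\alpha$ in $X[K]$. The next lemma is the usual bound for Augmented Index.

\begin{lemma}\label{lem:index}
If $f$ is a function of $X$ with at most $2^m$ values, then $I(\alpha;f\mid Z,D)\le m/\ell$.
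\end{lemma}
\begin{proof}
The triples $(\alpha,C,D)$ and $(\alpha,X[K],D)$ determine each other. By the chain rule and (G2),
\begin{align*}
I(\alpha;f\mid K,U,C,D)&\le I(\alpha,X[K],D;f\mid K,U)=I(X[K];f\mid K,U)\\
&=\frac1\ell\sum_{k=1}^\ell I(X[k];f\mid X[1..k-1])=\frac{I(X;f)}{\ell}\le\frac m\ell.\qedhere
\end{align*}
\end{proof}

\paragraph{Information crossing a gadget.}
Fix a split program of size $m$. Give it $\ell$ independent random gadgets, whose variables carry the subscripts $1,\ldots,\ell$. For every $\sigma$, let $f_i^\sigma$ be the state of $F_\sigma$ just after reading $X_i$, and $b_i^\sigma$ the state of $B_\sigma$ just after reading $Y_i$. These are defined on all inputs, whether or not $S=\sigma$. Put
\[
\Pi_i=(S,f_i^S,b_i^S).
\]
We show that $\Pi_i$ usually says little about $\alpha_i$. We do this in two steps, comparing both with what the single transition of $F_\sigma$ on $X_i$ says about $\alpha_i$. For fixed $\sigma$ each comparison is a bound on the expectation of a product. In this form we can afford to sum over all $\sigma$.

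\begin{lemma}\label{lem:leak}
We have $\sum_iI(\alpha_i;\Pi_i\mid Z_i,D_i)\le4m$ and $\sum_iI(\beta_i;\Pi_i\mid Z_i,D_i)\le4m$.
\end{lemma}
\begin{proof}
Reversing the order of the blocks and negating all letters exchanges the two claims, so we prove the first. We define three estimates of the probability of the value taken by $\alpha_i$.
\begin{description}
\item[Prior.] Let $\rho_i=1/2$ if $D_i=\lt$, and $\rho_i=1$ otherwise.
\item[Global posterior.] Let $P_i(\cdot\mid\pi,z,d)$ be the distribution of $\alpha_i$ given $\Pi_i=\pi$, $Z_i=z$ and $D_i=d$. It is an arbitrary distribution if this event has probability zero. Put
\[
P_i^\sigma=P_i\big(\alpha_i\mid(\sigma,f_i^\sigma,b_i^\sigma),Z_i,D_i\big).
\]
\item[Local posterior.] Let $\varphi_i^\sigma$ be the state of $F_\sigma$ just before reading $X_i$. Take a fresh random gadget and condition it on $Z=Z_i$, on $D=D_i$, and on the event that reading $X$ in place of $X_i$ moves $F_\sigma$ from $\varphi_i^\sigma$ to $f_i^\sigma$. Let $q_i^\sigma$ be the resulting distribution of its bit $\alpha$. Put $R_i^\sigma=q_i^\sigma(\alpha_i)$, which is always positive.
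\end{description}
By the definition of mutual information,
\begin{equation}\label{eq:sum}
\sum_iI(\alpha_i;\Pi_i\mid Z_i,D_i)=\Ex\log\prod_i\frac{P_i^S}{\rho_i}
=\Ex\log\prod_i\frac{P_i^S}{R_i^S}+\Ex\log\prod_i\frac{R_i^S}{\rho_i}.
\end{equation}
We claim that for every fixed $\sigma$,
\begin{equation}\label{eq:moments}
\Ex\prod_i\frac{P_i^\sigma}{R_i^\sigma}\le1\qquad\text{and}\qquad\Ex\prod_i\frac{R_i^\sigma}{\rho_i}\le2^{2m}.
\end{equation}

For the first inequality, condition on the values of $Z_j,D_j,Y_j,f_j^\sigma$ for all $j$. This fixes every $\varphi_j^\sigma$, since $F_\sigma$ reaches it from $f_{j-1}^\sigma$ by reading $Z_{j-1}$ and $Y_{j-1}$. It therefore fixes every $q_j^\sigma$. The conditions on the states $f_j^\sigma$ now amount to one separate constraint on each $X_j$. Hence $X_1,\ldots,X_\ell$ remain independent, and by (G1) the bit $\alpha_j$ has distribution $q_j^\sigma$.

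Under this conditioning $b_i^\sigma$ is a function of $X_{i+1},\ldots,X_\ell$, because $B_\sigma$ has not yet read $X_i$. So the $i$-th factor depends only on $X_i,\ldots,X_\ell$. With $X_{i+1},\ldots,X_\ell$ fixed, its expectation over $X_i$ is
\[
\sum_{a:\,q_i^\sigma(a)>0}q_i^\sigma(a)\cdot\frac{P_i(a\mid(\sigma,f_i^\sigma,b_i^\sigma),Z_i,D_i)}{q_i^\sigma(a)}\le1.
\]
Averaging over $X_1$, then over $X_2$, and so on proves the first inequality.

For the second inequality we drop this conditioning. The factor $R_i^\sigma/\rho_i$ depends only on the first $i$ gadgets and their variables $D_j$. Fix these for all $j<i$. Then $\varphi_i^\sigma$ is fixed and $f_i^\sigma$ is a function of $X_i$. Write $q=q_i^\sigma$. If $D_i=\rt$, the factor equals $1$. If $D_i=\lt$, its expectation given $(Z_i,D_i,f_i^\sigma)$ is
\[
2q(0)^2+2q(1)^2=1+(q(0)-q(1))^2\le1+2\ln2\cdot(1-H(q))
\]
by (I3). Averaging over the $i$-th gadget and using Lemma~\ref{lem:index}, we bound the expectation of the factor by
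\[
1+2\ln2\cdot I(\alpha_i;f_i^\sigma\mid Z_i,D_i)\le1+2\ln2\cdot m/\ell\le2^{2m/\ell}.
\]
Applying this for $i=\ell,\ell-1,\ldots,1$ proves the second inequality in \eqref{eq:moments}.

Finally, for any nonnegative random variables $V^\sigma$, Jensen's inequality gives
\[
\Ex\log V^S\le\log\sum_\sigma\Ex V^\sigma\le m+\log\max_\sigma\Ex V^\sigma.
\]
So the two terms on the right of \eqref{eq:sum} are at most $m$ and $3m$.
\end{proof}

Fixing $\Pi_i$ separates the input on the left of $Z_i$ from the input on its right. This lets us finish as in the proof for set disjointness in~\cite{BJKS}.

\begin{theorem}\label{th:gadgets}
A randomized split program that solves \gad\ with error probability at most $1/3$ has size $m\ge\ell/576$.
\end{theorem}
\begin{proof}
Fix the randomness, an index $i$ and a middle block $z$. For bits $a,a'$, consider the random input in which $Z_i=z$, $\alpha_i=a$ and $\beta_i=a'$. The remaining letters of $X_i$ and $Y_i$ are uniform, and the other gadgets are drawn as before. Let $\Pi^{aa'}$ be the distribution of $\Pi_i$ on this input.

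Call the blocks before $Z_i$ the left part, and those after it the right part. The event $\Pi_i=(\sigma,f,b)$ is the intersection of two events:
\begin{enumerate}
\item $F_\sigma$ reaches $f$ on the left part, and $B_\sigma$, started in $b$, accepts after reading $z$ and the left part;
\item $B_\sigma$ reaches $b$ on the right part, and $F_\sigma$, started in $f$, accepts after reading $z$ and the right part.
\end{enumerate}
The two parts are independent. The distribution of the left part depends only on $a$, and that of the right part only on $a'$. Hence $\Pi^{00}(\pi)\Pi^{11}(\pi)=\Pi^{10}(\pi)\Pi^{01}(\pi)$ for every $\pi$, and so $d_H(\Pi^{00},\Pi^{11})=d_H(\Pi^{10},\Pi^{01})$.

Let $\gamma_{i,z}$ be the probability of answering yes under $\Pi^{11}$ minus that under $\Pi^{00}$. By (I1) and the triangle inequality,
\[
\gamma_{i,z}^2\le2d_H^2(\Pi^{10},\Pi^{01})\le4\big(d_H^2(\Pi^{00},\Pi^{10})+d_H^2(\Pi^{00},\Pi^{01})\big).
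\]
By (I2), the two squared distances on the right are at most $I(\alpha_i;\Pi_i\mid Z_i=z,D_i=\lt)$ and $I(\beta_i;\Pi_i\mid Z_i=z,D_i=\rt)$. Each value of $D_i$ has probability $1/2$, independently of $Z_i$. Averaging over $z$ and summing over $i$, we obtain from Lemma~\ref{lem:leak} that
\[
\sum_i\Ex_z\gamma_{i,z}^2\le8\sum_i\big(I(\alpha_i;\Pi_i\mid Z_i,D_i)+I(\beta_i;\Pi_i\mid Z_i,D_i)\big)\le64m.
\]
The input contains a positive gadget when $aa'=11$ and none when $aa'=00$. So over the randomness of the program each $\gamma_{i,z}$ has mean at least $1/3$, and hence mean square at least $1/9$. Thus $\ell/9\le64m$.
\end{proof}

Together with Lemma~\ref{lem:split}, this shows that any encoding as in that lemma forces $ps=\Omega(\ell)$, once $\ell$ exceeds an absolute constant.

\paragraph{Palindromes.}
We write $L(W)$ for the length of the longest palindrome in a word $W$. We first work over six letters. The following morphism, adapted from~\cite{GU}, then reduces the alphabet to two letters and also stretches the text.

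\begin{lemma}\label{lem:morphism}
Let $t\ge7$ and $\nu=2t+4$. For $a\in\{1,\ldots,6\}$ put $\psi(a)=1^a\,0\,1^{t-a}\,00\,1^{t-a}\,0\,1^a$. Then $\nu L(W)\le L(\psi(W))\le\nu L(W)+12$ for every nonempty word $W$.
\end{lemma}
\begin{proof}
Each $\psi(a)$ is a palindrome of length $\nu$, which gives the first inequality. The word $00$ occurs in $\psi(W)$ exactly at the centers of the images of letters. A palindrome longer than $\nu$ contains such an occurrence and reflects it to an occurrence of $00$. So it is centered in the middle of an image or between two images. Let $V$ be the maximal palindrome of $W$ with the corresponding center. Different images share a prefix of length at most $6$, so our palindrome extends $\psi(V)$ by at most $6$ letters on each side.
\end{proof}

\begin{theorem}\label{th:lbpal}
There is a constant $c_0>0$ such that the following holds. Any randomized algorithm with $p$ passes in arbitrary directions that approximates the longest palindrome in a binary text of length $n$ with probability at least $2/3$ uses
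\begin{enumerate}
\item[(a)] $\Omega(\sqrt{n/E}/p)$ bits, if it has additive error $E\le c_0n$;
\item[(b)] $\Omega(\min\{1/\varepsilon,\sqrt n\}/p)$ bits, if it has multiplicative error $1+\varepsilon\le1+c_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the six letters $\mathbb Z_3\cup\{\vdash,\dashv,\diamond\}$ and encode a gadget by the piece
\[
{\vdash}\;x^R\;{\diamond}^{2(\ell+1-k)}\;y\;{\dashv},
\]
whose length is at most $4\ell+2$. Let $W$ consist of the $\ell$ pieces followed by $n$ copies of the piece ${\vdash}{\diamond}{\dashv}$. Consecutive pieces meet in ${\dashv}{\vdash}$, while ${\vdash}{\dashv}$ never occurs. So every palindrome in $W$ lies in one piece.

A palindrome that avoids $\diamond$, or consists only of $\diamond$, has length at most $2\ell$. Any other palindrome has the whole run of $\diamond$ in its middle. The longest one with this center has length $2(\ell+1-k)+2k'$, where $k'$ is the length of the longest common prefix of $x$ and $y$. We have $k'\ge k$ in a positive gadget and $k'=k-1$ otherwise. Thus a positive gadget contains a palindrome of length $2\ell+2$, and if there is no positive gadget then $L(W)=2\ell$.

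Let $T$ consist of the first $n$ letters of $\psi(W)$, where $\nu\ell(4\ell+2)\le n$. By Lemma~\ref{lem:morphism}, $L(T)\ge2\nu\ell+2\nu$ if some gadget is positive, and $L(T)\le2\nu\ell+12$ otherwise. Encoded blocks end at $\bigo(\ell^2)$ possible multiples of $\nu$, so Lemma~\ref{lem:split} applies.

For (a) take $t=\max\{E,7\}$ and $\ell=\Theta(\sqrt{n/E})$. The two cases differ by $2\nu-12\ge E$, so the algorithm distinguishes them. For (b) take $t=7$ and $\ell=\Theta(\min\{1/\varepsilon,\sqrt n\})$ with $\ell<1/(2\varepsilon)$. The ratio of the two cases is at least $\frac{36\ell+36}{36\ell+12}\ge1+\frac1{2\ell}>1+\varepsilon$. In both parts Theorem~\ref{th:gadgets} gives $ps=\Omega(\ell)$.
\end{proof}

\paragraph{Squares.}
We use two classical results. There is an infinite square-free word $r$ over three letters~\cite{Thue}. For every finite alphabet there is a non-erasing morphism into a three-letter alphabet that maps square-free words to square-free words~\cite{BEM,Brandenburg}. The first lets us suppress accidental squares, and the second reduces the alphabet.

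\begin{theorem}\label{th:lbsq}
Any randomized algorithm with $p$ passes in arbitrary directions that decides with probability at least $2/3$ whether a ternary text of length $n$ is square-free uses $\Omega(\sqrt n/p)$ bits.
\end{theorem}
\begin{proof}
For a word $v$ over $\mathbb Z_3$, let $\langle v\rangle$ be the word whose $j$-th letter is the pair $(v[j],r[j])$. Let $\langle v\rangle'$ be its copy over a disjoint, primed alphabet. Both words and their reversals are square-free. We encode a gadget by the piece
\[
\langle x\rangle^R\;\#\;\langle uc\rangle'\,\langle uc\rangle^R\;\#\;\langle y\rangle'.
\]
If the gadget is positive, then $x$ and $y$ begin with $uc$, and the piece contains the square of $\langle uc\rangle^R\#\langle uc\rangle'$.

Conversely, suppose that the piece contains a square. The outer parts are square-free. So is the part between the two letters $\#$, being a concatenation of square-free words over disjoint alphabets. Hence the square is $v\#v'\,v\#v'$, where $v$ is a suffix of $\langle x\rangle^R$, $v'$ is a prefix of $\langle y\rangle'$, and $v'v=\langle uc\rangle'\langle uc\rangle^R$. As $v$ is unprimed and $v'$ is primed, $v=\langle uc\rangle^R$ and $v'=\langle uc\rangle'$. So the gadget is positive.

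Concatenate the $\ell$ pieces, continue with infinitely many pieces consisting of a single $\#$, and tag every letter of the $i$-th piece with $r[i]$. We claim that no square $\omega\omega$ meets two pieces. Replace letters by their tags and collapse runs of equal tags. Every fragment then becomes a fragment of $r$. If $\omega\omega$ meets two pieces, then $\omega$ becomes a word $\theta a$ with $\theta$ nonempty and $a$ a letter. So $\omega\omega$ becomes $\theta a\theta a$, or $\theta\theta a$ if $\theta$ begins with $a$. Both contain a square, a contradiction.

Finally, apply a square-free morphism into three letters and keep the first $n$ letters. The alphabet before this step has constant size, so the encoded gadgets have total length $\bigo(\ell^2)$ and fit for some $\ell=\Theta(\sqrt n)$. The text contains a square if and only if some gadget is positive. Lemma~\ref{lem:split} and Theorem~\ref{th:gadgets} give $ps=\Omega(\sqrt n)$.
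\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} A.~Apostolico, D.~Breslauer, and Z.~Galil. Parallel detection of all palindromes in a string. \emph{Theor. Comput. Sci.}, 141:163--173, 1995.
\bibitem{BJKS} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4):702--732, 2004.
\bibitem{BKS} G.~Bathie, T.~Kociumaka, and T.~Starikovskaya. Small-space algorithms for the online language distance problem for palindromes and squares. In \emph{ISAAC}, 2023.
\bibitem{BEM} D.~R. Bean, A.~Ehrenfeucht, and G.~F. McNulty. Avoidable patterns in strings of symbols. \emph{Pacific J. Math.}, 85:261--294, 1979.
\bibitem{BEMS} P.~Berenbrink, F.~Erg\"un, F.~Mallmann-Trenn, and E.~Sadeqi Azer. Palindrome recognition in the streaming model. In \emph{STACS}, pages 149--161, 2014.
\bibitem{Brandenburg} F.-J. Brandenburg. Uniformly growing $k$-th power-free homomorphisms. \emph{Theor. Comput. Sci.}, 23(1):69--82, 1983.
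\bibitem{BGLWWZ} M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P. Woodruff, and J.~Zhang. A new information complexity measure for multi-pass streaming with applications. In \emph{STOC}, 2024.
\bibitem{BG} D.~Breslauer and Z.~Galil. Real-time streaming string-matching. \emph{ACM Trans. Algorithms}, 10(4):22, 2014.
\bibitem{CCKM} A.~Chakrabarti, G.~Cormode, R.~Kondapally, and A.~McGregor. Information cost tradeoffs for augmented index and streaming language recognition. \emph{SIAM J. Comput.}, 42(1), 2013.
\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. AMS}, 16:109--114, 1965.
\bibitem{GMSU} P.~Gawrychowski, O.~Merkurev, A.~M. Shur, and P.~Uzna\'nski. Tight tradeoffs for real-time approximation of longest palindromes in streams. \emph{Algorithmica}, 81(9):3630--3654, 2019.
\bibitem{GU} P.~Gawrychowski and P.~Uzna\'nski. Tight tradeoffs for approximating palindromes in streams. arXiv:1410.6433, 2014.
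\bibitem{GSZ} E.~Grigorescu, E.~Sadeqi Azer, and S.~Zhou. Streaming for aibohphobes: Longest palindrome with mismatches. In \emph{FSTTCS}, 2017.
\bibitem{JN} R.~Jain and A.~Nayak. The space complexity of recognizing well-parenthesized expressions in the streaming model: The Index function revisited. \emph{IEEE Trans. Inf. Theory}, 60(10), 2014.
\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.
\bibitem{MMN} F.~Magniez, C.~Mathieu, and A.~Nayak. Recognizing well-parenthesized expressions in the streaming model. \emph{SIAM J. Comput.}, 43(6), 2014.
\bibitem{ML} M.~G. Main and R.~J. Lorentz. An $O(n\log n)$ algorithm for finding all repetitions in a string. \emph{J. Algorithms}, 5(3):422--432, 1984.
\bibitem{Manacher} G.~K. Manacher. A new linear-time ``on-line'' algorithm for finding the smallest initial palindrome of a string. \emph{J. ACM}, 22(3):346--351, 1975.
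\bibitem{MS19} O.~Merkurev and A.~M. Shur. Searching runs in streams. In \emph{SPIRE}, 2019.
\bibitem{MS22} O.~Merkurev and A.~M. Shur. Computing the maximum exponent in a stream. \emph{Algorithmica}, 84, 2022.
\bibitem{MP} J.~I. Munro and M.~S. Paterson. Selection and sorting with limited storage. \emph{Theor. Comput. Sci.}, 12:315--323, 1980.
\bibitem{PP} B.~Porat and E.~Porat. Exact and approximate pattern matching in the streaming model. In \emph{FOCS}, pages 315--323, 2009.
\bibitem{Thue} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.}, 7:1--22, 1906.
\end{thebibliography}

\end{document}
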